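\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{maincor}[mainthm]{Corollary}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\Af}{\mathbb{A}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Mbar}{\overline{\mathcal{M}}}
\newcommand{\Mmain}{\overline{\mathcal{M}}^{\mathrm{main}}}
\newcommand{\Mtil}{\widetilde{\mathcal{M}}}
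\newcommand{\OO}{\mathcal{O}}
\newcommand{\Ohat}{\widehat{\mathcal{O}}}
\newcommand{\Ob}{\mathrm{Ob}}
\newcommand{\mm}{\mathfrak{m}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Spec}{Spec}

\title{Murphy's law for the main component of the space of stable maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which singularities occur on the main component of $\Mbar_{g,n}(\PP^r,d)$ in the range $d>2g-2$, where its interior is smooth and irreducible. For each fixed $r\geq 2$, every reduced equidimensional singularity that is flat and of finite type over $\ZZ$ occurs, up to a smooth factor, for all large $g$, all $n$ and all $d>2g-2$. The same holds over prime fields, and for the main component of the Hilbert scheme of curves if $r$ may vary. It follows that the good properties of the Vakil--Zinger desingularisation do not extend to all genera. Given a prime $p$, no desingularisation in large genus is smooth over $\ZZ_{(p)}$. Given a smooth projective variety over $\Qbar$, a Tate twist of its motive is a summand of the motive of every desingularisation in large genus. The Hodge and Tate conjectures for these spaces are therefore equivalent to the same conjectures for all smooth projective varieties over $\Qbar$.
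\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

When $d>2g-2$, the stack $\M_{g,n}(\PP^r,d)$ of degree $d$ maps from smooth pointed curves of genus $g$ is open in a projective bundle over the universal Picard stack. It is thus smooth and irreducible, and its closure
\[\Mmain_{g,n}(\PP^r,d)\subset \Mbar_{g,n}(\PP^r,d)\]
is the \emph{main component} of the space of stable maps.

In genus one, Vakil and Zinger \cite{VZ08} resolved its singularities by blow-ups that depend only on the dual graph of the map. Their space $\Mtil_{1,n}(\PP^r,d)$ has a logarithmic modular interpretation \cite{RSPW} and is smooth and proper over $\ZZ$. Song \cite{Son26} used its stratification to show that its cohomology is assembled from Tate classes and cusp forms, that it has no odd cohomology below degree $11$, and that it satisfies the Hodge and Tate conjectures. In genus two, desingularisations are due to Hu--Li--Niu \cite{HLN} and Battistella--Carocci \cite{BC23}. A basic question is how much of this picture survives in arbitrary genus.

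Vakil's Murphy's law \cite{Vak06} does not answer this question, since his singular points are maps from smooth curves and hence have $d\leq 2g-2$. This work shows that the main component in the range $d>2g-2$ is nevertheless as singular as an integral stack can be (Theorem \ref{thm:A}), and that the singularities are visible in the cohomology of every desingularisation (Theorem \ref{thm:D}).

\subsection{Equisingular deformations}
A configuration of points and lines defines a stable map: we place a contracted curve at each point and join these curves by the lines. The deformations of this map that keep all nodes are, up to a smooth factor, those of the configuration. By Mn\"ev--Sturmfels universality they can have any prescribed singularity. This describes a boundary stratum, and our task is to transfer the information to the main component.

Let $Y$ be the desired singularity, of codimension $c$ in a smooth space. Choose equations $F_1,\dots,F_c$ that cut out $Y$ together with a residual scheme. Choose a further function $F_0$ that vanishes to high order on the residual scheme, and vanishes on no component of $Y$. We arrange that the boundary stratum is
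\[F_0=F_1=\dots=F_c=0.\]

\subsection{Node parameters}
Smoothing the nodes perturbs these equations. It also activates obstructions that vanish identically on the stratum, and these give linear relations among the smoothing parameters $\xi_e$. We create such relations by repeating some of the lines, and we add new parameters by attaching tails. With the right number of tails on each contracted curve, all the $\xi_e$ are forced to be proportional. The local equations of the space of stable maps become
\[\xi_e=(\text{unit})\cdot F_0\quad\text{for every node }e,\qquad F_i+\tau_iF_0=0\quad (1\leq i\leq c).\]
We have no control over the functions $\tau_i$, but Tougeron's implicit function theorem removes them by a change of coordinates. The domain is smooth precisely where $F_0\neq 0$. Taking the closure of this locus discards the residual scheme and leaves $Y$.

\subsection{Singularities}
Let $\BB$ be one of the rings $\ZZ$, $\QQ$, $\FF_p$, and form the main component over $\BB$. Call a pair $(Y,y)$ \emph{admissible} if $Y$ is a reduced equidimensional scheme, flat and of finite type over $\BB$, and $y\in Y$ is a closed point. We say that $(Y,y)$ \emph{occurs} on a stack if, for some $s$, the pointed scheme $(Y\times\Af^s,(y,0))$ shares an \'etale neighbourhood with a point of the stack.

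\begin{mainthm}[Corollary \ref{cor:A}]\label{thm:A}
Let $r\geq 2$ and let $(Y,y)$ be admissible. There is an integer $g_0$ such that $(Y,y)$ occurs on $\Mmain_{g,n}(\PP^r,d)$ for all $g\geq g_0$, all $n\geq 0$ and all $d>2g-2$.
\end{mainthm}

The main component is integral and flat over $\BB$, so no other singularities are possible. In particular it can have any number of branches at a point, and its normalisation need not be Cohen--Macaulay. This already happens for maps to the plane.

The method also applies to embedded curves. For $d>2g-2$, let $\mathrm{Hilb}^{\mathrm{main}}_{g,d}(\PP^r)$ be the closure in the Hilbert scheme of the locus of smooth connected curves of genus $g$ and degree $d$.

\begin{mainthm}[Corollary \ref{cor:B}]\label{thm:B}
Let $(Y,y)$ be admissible. There are integers $r$ and $g_0$ such that $(Y,y)$ occurs on $\mathrm{Hilb}^{\mathrm{main}}_{g,d}(\PP^r)$ for all $g\geq g_0$ and all $d>2g-2$.
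\end{mainthm}

\subsection{Applications}
Fix $r\geq 2$. Below, \emph{in large genus} means for all sufficiently large $g$, all $n$ and all $d>2g-2$. A \emph{desingularisation} is a proper birational morphism from a stack that is smooth over the base, and is Deligne--Mumford if the base has characteristic zero.

\begin{maincor}[\S\ref{subsec:arith}]\label{cor:C}
\begin{enumerate}
\item Let $\mathcal{V}$ be a discrete valuation ring of mixed characteristic. In large genus, no algebraic stack smooth over $\mathcal{V}$ maps onto $\Mmain_{g,n}(\PP^r,d)\times_{\ZZ}\mathcal{V}$. In particular there is no $N\geq 1$ such that the main components have desingularisations over $\ZZ[1/N]$ in every genus.
\item Suppose that, for infinitely many $g$, some main component over $\FF_p$ with $d>2g-2$ has a projective desingularisation. Then for every variety $Y$ over $\FF_p$ and closed point $y$, some \'etale neighbourhood of $(y,0)$ in some $Y\times\Af^s$ has a resolution of singularities.
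\end{enumerate}
\end{maincor}

In characteristic zero, desingularisations exist by Hironaka's theorem, and one might hope that a well-chosen one has manageable cohomology. The next result applies to all choices at once.

\begin{mainthm}[Theorem \ref{thm:motive}]\label{thm:D}
Let $X$ be a smooth connected projective variety over $\Qbar$. In large genus, the rational Chow motive $\mathfrak{h}(X)(-1)$ is a direct summand of $\mathfrak{h}(\Mtil)$ for every desingularisation $\Mtil\to\Mmain_{g,n}(\PP^r,d)$ over $\Qbar$ or $\mathbb{C}$. In particular $H^j(X)(-1)$ is a direct summand of $H^{j+2}(\Mtil)$ for all $j$.
\end{mainthm}

The following two consequences should be compared with \cite[Corollaries D and E]{Son26}.

\begin{maincor}[\S\ref{subsec:HT}]\label{cor:E}
The following are equivalent, and likewise with `Tate' in place of `Hodge'.
\begin{enumerate}
\item For infinitely many $g$, some $\Mmain_{g,n}(\PP^r,d)$ with $d>2g-2$ has a desingularisation over $\Qbar$ that satisfies the Hodge conjecture.
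\item Every smooth projective variety over $\Qbar$ satisfies the Hodge conjecture.
\end{enumerate}
\end{maincor}

\begin{maincor}[\S\ref{subsec:HT}]\label{cor:F}
Let $b$ be an integer. In large genus, every complex desingularisation $\Mtil$ of the main component has $\dim H^3(\Mtil)\geq b$.
\end{maincor}

\subsection{Related work}
The closest earlier result is Vakil's theorem \cite{Vak06} that every singularity of finite type over $\ZZ$ appears on some $\M_g(\PP^r,d)$, with $g$, $r$ and $d$ all varying. It is the reason given in \cite{VZ06} for not expecting a natural smooth model in all genera and degrees; see also \cite{Hu13}. The range $d>2g-2$ avoids those examples, and it is the setting of the all-genus reduced Gromov--Witten theory of Cobos Rabano--Mann--Manolache--Picciotto \cite{CMMP}. We use Vakil's theorem for Theorem \ref{thm:B}. For Theorem \ref{thm:A} we use the universality theorem of Mn\"ev \cite{Mne88} and Sturmfels, in the scheme-theoretic form of Lafforgue \cite{Laf03} and Lee--Vakil \cite{LV13}.

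The other tools are also classical. The first-order obstruction to smoothing a node underlies the work of Zinger \cite{Zin09}, Hu--Li \cite{HL10} and Rezaee--Swaminathan \cite{RS24}. Attaching tails to remove obstructions is the comb technique of Graber--Harris--Starr \cite{GHS03}. Here the obstructions are only partly removed, and the tails are placed so that all nodes open at the same rate. Writing $Y$ as part of the zero locus of $c$ equations is the starting point of liaison \cite{PS74}, and Lemma \ref{lem:tougeron}(2) is an application of Tougeron's argument \cite{Tou68}.

\subsection{Future directions}
The genus $g_0$ produced by the proof is large, and we do not know the first genus in which normality, or smoothness of a model over $\ZZ$, must fail. Our argument says nothing when $r=1$. The applications concern compactifications that map to the space of stable maps. It would be interesting to know whether the weight graded pieces of the interior $\M_{g,n}(\PP^r,d)$, studied in \cite{KS26}, also contain arbitrary motives when $d>2g-2$.

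\subsection*{Convention}
Over $\ZZ$, stable maps form a proper algebraic stack with finite diagonal \cite{AO01}. It is Deligne--Mumford near any map whose domain is a stable curve, and we only construct such maps. Closures are scheme-theoretic.

Given $(Y,y)$, let $k$ be an algebraic closure of the residue field of $y$. Put $\Lambda=W(k)$ if $\BB=\ZZ$, and $\Lambda=k$ otherwise. A \emph{complete ring} is a complete Noetherian local $\Lambda$-algebra with residue field $k$, and its maximal ideal is written $\mm$. We write $\Ohat$ for completed local rings at $k$-points after base change to $\Lambda$. A letter in double brackets stands for a finite list of variables. Complete rings $A$ and $A'$ are \emph{stably isomorphic} if $A[[t]]\cong A'[[t']]$ for some lists $t$ and $t'$. Cohomology and Chow groups have rational coefficients, and we fix an embedding $\Qbar\subset\mathbb{C}$.

\section{Local equations of mapping spaces}\label{sec:local}

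In this section $f\colon C\to\PP^r_k$ is a morphism from a stable curve whose irreducible components are smooth. We put
\[E=f^*T_{\PP^r},\qquad \Ob=H^1(C,E),\qquad \Ob^\vee=H^0(C,\omega_C\otimes E^\vee).\]

\subsection{Obstruction classes}

\begin{definition}
A \emph{lifting problem} consists of a surjection $B'\to B$ of complete rings whose kernel $J$ is killed by $\mm$, a deformation $C_{B'}$ of $C$, and a morphism $f_B\colon C_B\to\PP^r$ deforming $f$. It is \emph{equisingular} if $C_{B'}$ is glued from deformations of the pointed components of $C$.
\end{definition}

Since $\PP^r$ is smooth, $f_B$ extends locally on $C_{B'}$. The differences between local extensions define a class in $\Ob\otimes J$, which vanishes if and only if $f_B$ extends globally. This class is compatible with base change and with restriction to subcurves flat over $B'$.

The universal deformation ring of $C$ is $P=\Lambda[[\xi,u]]$, where $\xi=(\xi_e)$ is indexed by the nodes and the node $e$ has local equation $\zeta_1\zeta_2=\xi_e$. Let $A$ be the completed local ring of the space of unpointed stable maps at $f$. It is a $P$-algebra with relative tangent space $H^0(C,E)$, so we may write
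\[A=R/I,\qquad R=P[[u']],\]
where $u'$ consists of $h^0(C,E)$ variables. The lifting problem $R/\mm I\to A$ has an obstruction class, which we view as a linear map
\[\theta\colon\Ob^\vee\to I/\mm I.\]

\begin{lemma}\label{lem:theta}
The map $\theta$ is surjective.
\end{lemma}
\begin{proof}
Let $I'/\mm I$ be its image. The obstruction for $R/I'\to A$ vanishes, so the universal map extends over $R/I'$. The extension is classified by a $P$-algebra section $A\to R/I'$. The two rings have the same cotangent space relative to $P$, so the section is surjective and $I'=I$.
\end{proof}

\begin{definition}
Let $\bar R=R/(\xi)$, $\bar I=I\bar R$ and $\bar A=\bar R/\bar I$. We call $\bar A$ the \emph{equisingular ring} of $f$. Let $\bar\theta\colon\Ob^\vee\to\bar I/\mm\bar I$ be the surjection induced by $\theta$, and put
\[U=\ker\bar\theta\subset\Ob^\vee.\]
\end{definition}

The map $\bar\theta$ is the obstruction class of the equisingular problem $\bar R/\mm\bar I\to\bar A$. Hence a section that kills the obstruction of every equisingular problem lies in $U$.

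\subsection{Smoothing a node}
Choose coordinates $\zeta_1,\zeta_2$ on the two branches of a node $e$. Let $w_1,w_2\in E_e$ be the derivatives of $f$ along the branches, and trivialise $E$ near $e$ using affine coordinates on $\PP^r$. Define $v_e\in\Ob$ by
\begin{equation}\label{eq:ve}
v_e(\phi)=\Res_{\zeta_1=0}\frac{\langle\phi,w_2\rangle}{\zeta_1}+\Res_{\zeta_2=0}\frac{\langle\phi,w_1\rangle}{\zeta_2},\qquad \phi\in\Ob^\vee.
\end{equation}
Let $\partial_e$ be the deformation of $C$ over $k[\epsilon]/(\epsilon^2)$ obtained by patching $\zeta_1\zeta_2=\epsilon$ to the trivial deformation of $C\setminus\{e\}$, using $\zeta_1$ and $\zeta_2$ on the punctured branches. After rescaling the $\xi_e$ and modifying $u$ by linear terms in $\xi$, we may assume that $\partial_e=\partial/\partial\xi_e$. We identify $\bar R$ with $\Lambda[[u,u']]$, so that $R=\bar R[[\xi]]$.

\begin{lemma}\label{lem:first}
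If $\Phi\in I$ represents $\theta(\phi)$, then the coefficient of $\xi_e$ in $\Phi$ is congruent to $v_e(\phi)$ modulo $\mm$.
\end{lemma}
\begin{proof}
By base change, this coefficient is the value of $\phi$ on the obstruction to extending $f$ along $\partial_e$. Away from $e$ we take the trivial extension. Near $e$ we write $f=f(e)+f_1(\zeta_1)+f_2(\zeta_2)$ with $f_1(0)=f_2(0)=0$, and extend by the same formula. On the first punctured branch $\zeta_2=\epsilon/\zeta_1$, so the two extensions differ by $\epsilon w_2/\zeta_1$. On the second they differ by $\epsilon w_1/\zeta_2$. Serre duality pairs these principal parts with $\phi$ by the sum of residues \eqref{eq:ve}.
\end{proof}

\subsection{Eliminating the node parameters}

\begin{definition}
Let $\phi_0\in\Ob^\vee\setminus U$. A finite family of vectors in $\Ob$ is \emph{balanced} with respect to $\phi_0$ if
\begin{enumerate}
\item it restricts to a basis of $(U\oplus k\phi_0)^\vee$, and
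\item after omitting any one member, it restricts to a basis of $U^\vee$.
\end{enumerate}
\end{definition}

\begin{proposition}\label{prop:elim}
Let $F_0,\dots,F_c$ be minimal generators of $\bar I$, and let $\bar\theta(\phi_0)=[F_0]$. Suppose that the family $(v_e)$, indexed by all nodes of $C$, is balanced with respect to $\phi_0$. Then there are $\tau_1,\dots,\tau_c\in\bar R$ and an isomorphism
\[A\cong\bar R/(F_1+\tau_1F_0,\dots,F_c+\tau_cF_0)\]
under which every $\xi_e$ is a unit multiple of $F_0$.
\end{proposition}
\begin{proof}
Choose $\phi_1,\dots,\phi_c$ with $\bar\theta(\phi_i)=[F_i]$, and a basis $(\psi_j)$ of $U$. Together with $\phi_0$ these form a basis of $\Ob^\vee$. Choose representatives $\Phi_i,\Psi_j\in I$ of $\theta(\phi_i),\theta(\psi_j)$. They generate $I$ by Lemma \ref{lem:theta} and Nakayama's lemma. Since $\mm I\to\mm\bar I$ is surjective, we may adjust them so that
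\[\Phi_i=F_i+\sum_e b_{ie}\xi_e,\qquad \Psi_j=\sum_e a_{je}\xi_e,\qquad a_{je},b_{ie}\in R.\]
By Lemma \ref{lem:first}, the residues of $b_{ie}$ and $a_{je}$ in $k$ are $v_e(\phi_i)$ and $v_e(\psi_j)$.

Consider the matrix with rows $(b_{0e})_e$ and $(a_{je})_e$. By the first balancing condition it is square and invertible. Therefore
\[(\Phi_0,\Psi_j)_j=(\xi_e-\lambda_eF_0)_e\]
for some $\lambda_e\in R$. By Cramer's rule, $\lambda_e$ is a unit times the minor of $(a_{je'})$ that omits the column $e$. The second balancing condition says that this minor is a unit.

The elements $\xi_e-\lambda_eF_0$ are coordinates on $R$ relative to $\bar R$, because $F_0\in\mm$. The quotient of $R$ by them is thus $\bar R$. In this quotient the remaining generators $\Phi_1,\dots,\Phi_c$ become $F_i+\tau_iF_0$, where $\tau_i$ is the image of $\sum_e b_{ie}\lambda_e$.
\end{proof}

\section{Building blocks}

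We now prepare the three inputs of the construction: equations for the given singularity, a map whose equisingular ring is cut out by them, and tails.

\subsection{Equations for a singularity}

\begin{definition}\label{def:system}
Let $S=\Lambda[[z]]$ and let $\mathfrak{b}\subset S$ be a proper ideal. A \emph{system of equations} for $S/\mathfrak{b}$ consists of $F_1,\dots,F_c\in\mathfrak{b}$, $\delta\in S$ and $h\in\mm$ such that
\begin{enumerate}
\item $h\mathfrak{b}\subset(F_1,\dots,F_c)$;
\item $(\partial F_i/\partial z_j)\cdot K=\delta\cdot\mathrm{Id}_c$ for some matrix $K$ over $S$;
\item $\delta h$ is a non-zero-divisor in $S/\mathfrak{b}$.
\end{enumerate}
We then put $F_0=\delta^2h^2$.
\end{definition}

\begin{lemma}\label{lem:tougeron}
For a system of equations, the following hold.
\begin{enumerate}
\item The elements $F_0,\dots,F_c$ are minimal generators of the ideal that they generate.
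\item For any $\tau_1,\dots,\tau_c\in S$, the quotient of $S/(F_1+\tau_1F_0,\dots,F_c+\tau_cF_0)$ by its $F_0$-power torsion is isomorphic to $S/\mathfrak{b}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Suppose that $\sum_{i=0}^c a_iF_i=0$. Then $a_0\in\mathfrak{b}$ by condition (3), so $ha_0=\sum_{i\geq1}a'_iF_i$ by condition (1). Hence $\sum_{i\geq 1}(a_i+\delta^2ha'_i)F_i=0$. Differentiating, reducing modulo $\mathfrak{b}$ and multiplying by $K$ gives $\delta(a_i+\delta^2ha_i')\in\mathfrak{b}$. By condition (3) we may cancel $\delta$, so every $a_i$ lies in $\mm$.

(2) Write $F=(F_1,\dots,F_c)$ and $\tau=(\tau_1,\dots,\tau_c)$. For $\beta\in S^c$, Taylor expansion gives
\[F(z+\delta h^2K\beta)=F(z)+F_0\cdot\Big(\beta+h^2\sum_{m\geq2}(\delta h^2)^{m-2}Q_m(\beta)\Big),\]
where $Q_m$ is a tuple of homogeneous polynomials of degree $m$ over $S$. Since $h\in\mm$, successive approximation produces a $\beta$ for which the bracket equals $\tau$. The substitution $z\mapsto z+\delta h^2K\beta$ is an automorphism $\sigma$ of $S$, as $h^2\in\mm^2$, and $\sigma(F_i)=F_i+\tau_iF_0$ for $i\geq 1$.

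Moreover $\sigma(\delta h)-\delta h\in(\delta h^2)$, so $\sigma(F_0)$ is a unit multiple of $F_0$. Thus $\sigma$ identifies the saturations of $(F_i)_{i\geq1}$ and $(F_i+\tau_iF_0)_{i\geq 1}$ with respect to $F_0$. The first saturation is $\mathfrak{b}$, by conditions (1) and (3).
\end{proof}

Replacing $Y$ by $Y\times\Af^1$, we assume from now on that $y$ is not a generic point of $Y$.

\begin{lemma}\label{lem:Z}
Let $(Y,y)$ be admissible. There is a scheme $Z$ of finite type over $\BB$, and a $k$-point $z_0$ at which it is not smooth, with the following property. Whenever $S$ is a power series ring over $\Lambda$ and $S/\mathfrak{a}\cong\Ohat_{Z,z_0}[[t]]$, there are coordinates on $S$, a quotient $S/\mathfrak{b}\cong\Ohat_{Y,y}[[t]]$, and a system of equations for it with $\mathfrak{a}=(F_0,\dots,F_c)$.
\end{lemma}
\begin{proof}
Embed a neighbourhood of $y$ in affine space, and cut affine space by a maximal set of equations of $Y$ with independent differentials at $y$. After shrinking, $Y$ is a closed subscheme of pure codimension $c$ in a smooth affine $\BB$-scheme $\mathcal{S}$ with \'etale coordinates $z$. Every element of its ideal $I_Y$ has zero differential at $y$.

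Since $Y$ is reduced and flat, and prime fields are perfect, $Y$ is smooth over $\BB$ at its generic points. By the Chinese remainder theorem we can choose $F_1,\dots,F_c\in I_Y$ that generate $I_Y$ at all these points, and their Jacobian matrix has rank $c$ there. By prime avoidance, choose $\delta$ in the ideal of $c\times c$ Jacobian minors and $h$ in $\mm_y\cap((F_1,\dots,F_c):I_Y)$, both non-zero at every generic point of $Y$. The three conditions of Definition \ref{def:system} hold on $\mathcal{S}$, and by flatness they hold in $S_0=\Ohat_{\mathcal{S},y}$. Let $Z=V(F_0,\dots,F_c)\subset\mathcal{S}$ and $z_0=y$. Near $z_0$ this is a proper subscheme of $\mathcal{S}$ with the same tangent space, so it is not smooth.

Given $S$ and $\mathfrak{a}$, lift the isomorphism to a homomorphism $S_0[[t]]\to S$. On cotangent spaces relative to $\Lambda$ it is injective, with image complementary to the span of the differentials of $\mathfrak{a}$. Choose a list $t'$ of elements of $\mathfrak{a}$ whose differentials are a basis of that span. Then $S=S_0[[t,t']]$ and $\mathfrak{a}=(F_0,\dots,F_c,t')$. Put $\mathfrak{b}=(I_Y,t')$, append $t'$ to the list $F_1,\dots,F_c$, and keep $\delta$ and $h$.
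\end{proof}

\subsection{Seeds}
Let $f_0\colon C_0\to\PP^r$ be a morphism as in \S\ref{sec:local}, with a non-empty set $(G_i)_{i\in\mathsf{I}}$ of distinguished components. Let $V_i\subset\Ob$ be the annihilator of the sections $\phi\in\Ob^\vee$ that vanish identically on $G_i$.

\begin{definition}\label{def:seed}
We call $f_0$ a \emph{seed} if the following hold.
\begin{enumerate}
\item The subspaces $V_i$ span $\Ob$.
\item For each node $e$, the vector $v_e$ lies in one of the $V_i$.
\item There is a tree with vertex set $\mathsf{I}$, and a vector $\mu_j\in V_i\cap V_{i'}$ for each edge $j=\{i,i'\}$, such that the $v_e$ and the $\mu_j$ together restrict to linearly independent functionals on $U$.
\end{enumerate}
\end{definition}

A map from a smooth curve of genus at least two is a seed, with a single distinguished component. To obtain seeds in a fixed projective space we use configurations.

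An \emph{incidence scheme} parametrises distinct marked points and distinct marked lines in $\PP^2_\ZZ$ with prescribed incidences and non-incidences. The first four points are the standard frame, each marked line contains at least three marked points, and any two marked lines meet in a marked point.

\begin{theorem}[{\cite[Theorem 1.3 and \S\S2.1--2.2]{LV13}}]\label{thm:mnev}
Let $Z$ be a scheme of finite type over $\ZZ$. Every point of $Z$ is in the image of a smooth morphism to $Z$ from an open subset of an incidence scheme. The lines joining the four frame points may be assumed to be marked.
\end{theorem}

\begin{proposition}\label{prop:seed}
Let $r\geq2$, and let $z_0$ be a $k$-point of a scheme $Z$ of finite type over $\BB$. There is a seed $f_0\colon C_0\to\PP^r$ whose equisingular ring is stably isomorphic to $\Ohat_{Z,z_0}$.
\end{proposition}
\begin{proof}
\emph{The configuration.} Apply Theorem \ref{thm:mnev} to $Z$, or to a model over $\ZZ$ if $\BB=\QQ$. We obtain a configuration in $\PP^2_k$ at which the incidence scheme has completed local ring stably isomorphic to $\Ohat_{Z,z_0}$. Let $(x_i)_{i\in\mathsf{I}}$ be the marked points lying on at least one marked line. A \emph{triple} is a set of three of them on a common marked line. Let $\mathrm{Conf}_r\subset(\PP^r)^{\mathsf{I}}$ be the subscheme on which every triple is collinear. We consider it near $(x_i)$, using a linear embedding $\PP^2\subset\PP^r$.

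Releasing the frame multiplies the incidence scheme by $\mathrm{PGL}_3$. Forgetting the points that lie on no marked line is a smooth morphism, and the marked lines are determined by the remaining points. So the completed local ring of $\mathrm{Conf}_2$ is stably isomorphic to $\Ohat_{Z,z_0}$.

The same is true of $\mathrm{Conf}_r$. Indeed, in a deformation of $(x_i)$ over a complete ring, the points on each marked line still span a line. The first three frame points span a plane, which contains the sides of their triangle. Any other marked line meets this triangle in at least two distinct marked points, so it lies in the same plane. Thus $\mathrm{Conf}_r$ is formally the product of $\mathrm{Conf}_2$ and the Grassmannian of planes.

\emph{The curve.} Since any two marked lines share a marked point, there is a tree with vertex set $\mathsf{I}$ in which each edge $j$ is contained in a triple $\mathsf{t}(j)$. For each triple $\mathsf{t}$, let $L_{\mathsf{t}}$ be a copy of the line that it spans. For each edge $j$, let $L'_j$ be a further copy of $L_{\mathsf{t}(j)}$. For each $i$, let $G_i$ be a smooth curve contracted to $x_i$. Attach each copy of a line, at the three points of its triple, to general points of the three corresponding curves $G_i$. This defines $f_0\colon C_0\to\PP^r$. We take the genus of $G_i$ larger than the number of nodes on it, so that these nodes impose independent conditions on $H^0(\omega_{G_i})$. The curve $C_0$ is connected and stable.

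In an equisingular deformation each $G_i$ remains contracted, because it maps into an affine chart. A degree one map from a three-pointed rational curve is the same as a collinear triple of distinct points. So the equisingular ring is the completed local ring of the product of $\mathrm{Conf}_r$ with the moduli spaces of the pointed curves $G_i$. It is stably isomorphic to $\Ohat_{Z,z_0}$.

\emph{Conditions (1) and (2).} On each line $L$ of $C_0$ we have
\[(\omega_{C_0}\otimes E^\vee)|_L\cong\OO(-1)\oplus\OO^{\oplus r-1}.\]
A non-zero section of this bundle vanishes nowhere. Hence a section $\phi\in\Ob^\vee$ that vanishes on $G_i$ vanishes on every line attached to $G_i$. This proves (1). Every node $e$ lies on one $G_i$. Since $G_i$ is contracted, only the residue on $G_i$ contributes to \eqref{eq:ve}, so $v_e\in V_i$. This proves (2).

\emph{Condition (3).} For each edge $j$ choose a non-zero section $\alpha_j$ of the above bundle on $L'_j$, which is possible because $r\geq2$. Define $\psi_j\in\Ob^\vee$ to be $\alpha_j$ on $L'_j$, to be $-\alpha_j$ on $L_{\mathsf{t}(j)}$, and to be zero on the other lines. On each of the three adjacent curves $G_i$ the two required residues are opposite, so $\psi_j$ extends over them by differentials of the third kind. We extend it by zero on the other $G_i$. Put also
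\[U_0=\bigoplus_i H^0(G_i,\omega_{G_i})\otimes T^\vee_{x_i}\PP^r\subset\Ob^\vee.\]

We claim that $U$ contains $U_0$ and all $\psi_j$. In an equisingular lifting problem, extend the map on each component separately. We use constant maps on the $G_i$. We use the same extension on $L'_j$ as on $L_{\mathsf{t}(j)}$, which is possible because the two pointed maps agree over $B$. At each node $e$, the extensions on the line and on the contracted curve differ by some $\gamma_e\in E_e\otimes J$. The obstruction class is the coboundary of $(\gamma_e)$ in the normalisation sequence. Up to an overall sign, its value on $\phi$ is
\[\sum_e\langle\Res_e\phi,\gamma_e\rangle,\]
with residues taken on the lines. For $\phi\in U_0$ every term is zero, and for $\phi=\psi_j$ the terms cancel in pairs. This proves the claim.

Let $\mu_j$ be restriction to $L'_j$, followed by a functional taking the value $1$ on $\alpha_j$. It lies in $V_i$ whenever $G_i$ is attached to $L'_j$, and in particular for both ends $i$ of $j$. The $\mu_j$ vanish on $U_0$ and are dual to the $\psi_j$. On $U_0$, the functional $v_e$ evaluates a differential at the node $e$ and pairs it with the non-zero tangent vector of the attached line. By our choice of the $G_i$, the $v_e$ are linearly independent on $U_0$. Hence the $v_e$ and $\mu_j$ together are linearly independent on $U$.
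\end{proof}

\subsection{Tails}

\begin{definition}
Let $x\in\PP^r(k)$ and $0\neq w\in T_x\PP^r$. A \emph{tail} in the direction $w$ is a map $f_T\colon T\to\PP^r$ from a smooth connected curve of positive genus, with a point $q'\in T$, such that
\[f_T(q')=x,\qquad df_T(T_{q'}T)=kw,\qquad H^1\big(T,(f_T^*T_{\PP^r})(-q')\big)=0.\]
\end{definition}

\begin{lemma}\label{lem:tailexist}
Tails of genus $g'\geq1$ and degree $d'\geq g'+3$ exist in every direction. If $r\geq3$ they may be taken to be embeddings.
\end{lemma}
\begin{proof}
A curve $T$ of genus $g'$ has a non-special very ample line bundle $\mathcal{L}$ of degree $d'$. This is clear for $g'=1$ and is Halphen's theorem \cite[Proposition IV.6.1]{Har77} otherwise. Use $\mathcal{L}$ to define a map to a line that is unramified at $q'$, or an embedding in $\PP^3$. Move it into position by $\mathrm{PGL}_{r+1}$. We have $H^1(\mathcal{L}(-q'))=0$, and the Euler sequence gives the required vanishing.
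\end{proof}

For a smooth point $q\in C_0$ and $0\neq w\in E_q$, trivialise $\omega_{C_0}$ at $q$ and define $\nu(q,w)\in\Ob$ by
\[\nu(q,w)(\phi)=\langle\phi(q),w\rangle.\]
It is well defined up to a non-zero scalar. As $q$ ranges over the smooth points on $G_i$ and $w$ varies, these vectors span $V_i$. In the next lemma a subscript $0$ refers to $f_0$.

\begin{lemma}\label{lem:attach}
Let $f\colon C\to\PP^r$ be obtained from $f_0$ by attaching tails $T_a$ at distinct smooth points $q_a$, in directions $w_a$.
\begin{enumerate}
\item Restriction identifies the spaces $\Ob$ of $f$ and $f_0$. The vectors $v_e$ of the old nodes are unchanged, and those of the new nodes are non-zero multiples of $\nu(q_a,w_a)$.
\item We may take $\bar R=\bar R_0[[b]]$, with $\bar I=\bar I_0\bar R$ and $\bar\theta=\bar\theta_0$. In particular $U$ is unchanged. The number of variables $b$ is at least the genus of each tail.
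\end{enumerate}
\end{lemma}
\begin{proof}
The kernel of $E\to E|_{C_0}$ is $\bigoplus_a E|_{T_a}(-q'_a)$, which has no $H^1$. So restriction is bijective on $H^1$ and surjective on $H^0$. Dually, every $\phi\in\Ob^\vee$ is the extension by zero of a section on $C_0$. Part (1) now follows from \eqref{eq:ve}.

The ring $P/(\xi)$ is a power series ring over $P_0/(\xi)$, whose new variables are the moduli of the pointed tails and the positions of the $q_a$. By surjectivity on $H^0$, we may choose the variables $u'$ for $f$ to include those for $f_0$, together with $\sum_a h^0(E|_{T_a}(-q'_a))$ others. This gives $\bar R=\bar R_0[[b]]$ and a surjection $\bar A_0[[b]]\to\bar A$. The vanishing of $H^1(E|_{T_a}(-q'_a))$ shows that $\bar A$ is formally smooth over $\bar A_0$, of relative dimension equal to the number of variables $b$. The surjection is therefore an isomorphism, so $\bar I=\bar I_0\bar R$ and $\bar I/\mm\bar I=\bar I_0/\mm\bar I_0$. Finally $\bar\theta=\bar\theta_0$, because obstruction classes are compatible with restriction to $C_0$.
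\end{proof}

\section{Singularities}

In this section we attach tails to a seed so that Proposition \ref{prop:elim} applies, and deduce Theorems \ref{thm:A} and \ref{thm:B}.

\subsection{Placing the tails}

\begin{lemma}\label{lem:balance}
Let $f_0$ be a seed and let $\phi_0\in\Ob^\vee\setminus U$. There are a non-empty finite set $\mathsf{A}$ and a function $i\colon\mathsf{A}\to\mathsf{I}$ with the following property. For general $q_a\in G_{i(a)}$ and $w_a\in E_{q_a}$, the vectors $v_e$ and $\nu(q_a,w_a)$ form a balanced family with respect to $\phi_0$.
\end{lemma}
\begin{proof}
By conditions (1) and (3) of Definition \ref{def:seed}, there are vectors $\beta_1,\dots,\beta_m$, each $\beta_a$ lying in some $V_{i(a)}$, such that
\[\mathcal{B}=(v_e)_e\cup(\mu_j)_j\cup(\beta_a)_a\]
restricts to a basis of $U^\vee$. Put $\mathsf{A}=\{1,\dots,m\}\sqcup\mathsf{I}$, and let the function $i$ be the identity on $\mathsf{I}$. A tree has one more vertex than it has edges, so our family has $\dim U+1$ members.

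First allow the vector $\nu_a$ in position $a\in\mathsf{A}$ to be an arbitrary element of $V_{i(a)}$. Being balanced is the non-vanishing of finitely many determinants: one on $U\oplus k\phi_0$, and one on $U$ for each omitted member. We show that none of them is identically zero.

Choose a root $\rho\in\mathsf{I}$. Put $\nu_a=\beta_a$ for $1\leq a\leq m$. For $i\in\mathsf{I}\setminus\{\rho\}$ put $\nu_i=\mu_j$, where $j$ is the first edge on the path from $i$ to $\rho$. Whichever root is chosen, the members other than $\nu_\rho$ form the family $\mathcal{B}$. We still have the choice of $\rho$ and of $\nu_\rho\in V_\rho$.
\begin{enumerate}
\item The determinant that omits the position $\rho\in\mathsf{I}$ is non-zero for the root $\rho$.
\item Consider the determinant that omits a node $e$ or a position $a\leq m$. The omitted vector, $v_e$ or $\beta_a$, lies in some $V_\rho$. Take this root, and let $\nu_\rho$ be the omitted vector. The remaining members again form $\mathcal{B}$.
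\item The common kernel of $\mathcal{B}$ in $U\oplus k\phi_0$ is a line. Since the $V_i$ span $\Ob$, we can choose $\rho$ and $\nu_\rho\in V_\rho$ that does not vanish on this line. Then the determinant on $U\oplus k\phi_0$ is non-zero.
\end{enumerate}
Each determinant is multilinear in the $\nu_a$ that it involves, and each $V_i$ is spanned by vectors $\nu(q,w)$. So each determinant is non-zero for some choice of the pairs $(q_a,w_a)$. These choices form an irreducible variety, and a general one makes all the determinants non-zero.
\end{proof}

\subsection{The main component}

\begin{theorem}\label{thm:main}
Let $(Y,y)$ be admissible, let $(Z,z_0)$ be given by Lemma \ref{lem:Z}, and let $f_0\colon C_0\to\PP^r$ be a seed whose equisingular ring is stably isomorphic to $\Ohat_{Z,z_0}$. For all sufficiently large $g$ and all $d>2g-2$, one can attach tails to $f_0$ to obtain a point $f$ of $\Mmain_{g,0}(\PP^r,d)$ at which $(Y,y)$ occurs. If $r\geq3$ and $f_0$ is an embedding of a smooth curve, then $f$ can be chosen to be an embedding.
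\end{theorem}
\begin{proof}
Choose an isomorphism $\bar A_0[[b_0]]\cong\Ohat_{Z,z_0}[[t]]$, and apply Lemma \ref{lem:Z} to $S=\bar R_0[[b_0]]$. We obtain a system of equations for $\Ohat_{Y,y}[[t]]$ with $\bar I_0S=(F_0,\dots,F_c)$. These generators are minimal by Lemma \ref{lem:tougeron}(1). Since $\bar I_0S/\mm\bar I_0S=\bar I_0/\mm\bar I_0$, there is a section $\phi_0\notin U$ with $\bar\theta_0(\phi_0)=[F_0]$.

Choose general $(q_a,w_a)_{a\in\mathsf{A}}$ as in Lemma \ref{lem:balance}, with the $q_a$ distinct. At all but one of these points attach a tail of genus $1$ and degree $4$. At the last one attach a tail whose genus $g'$ and degree $d'$ make the total genus $g$ and the total degree $d$. The differences $g-g'$ and $d-d'$ are constants, and $d\geq 2g-1$. So for large $g$ we have $d'\geq g'+3$, and the tail exists by Lemma \ref{lem:tailexist}. We also take $g$ so large that $g'$ exceeds the number of variables $b_0$.

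By Lemma \ref{lem:attach}, the ring $\bar R$ of the resulting map $f$ is a power series ring over $S$. The ideal $\bar I$ is minimally generated by $F_0,\dots,F_c$, we have $\bar\theta(\phi_0)=[F_0]$, and the vectors of all the nodes form a balanced family. Proposition \ref{prop:elim} gives
\[A\cong\bar R/(F_1+\tau_1F_0,\dots,F_c+\tau_cF_0),\qquad \xi_e=(\text{unit})\cdot F_0.\]
The locus in $\Spec A$ where the domain is smooth is therefore $\{F_0\neq0\}$. Scheme-theoretic closure commutes with flat base change, so the main component pulls back to the quotient of $A$ by its $F_0$-power torsion. A system of equations remains one after adjoining variables. By Lemma \ref{lem:tougeron}(2), the quotient is a power series ring over $\Ohat_{Y,y}$. In particular it is non-zero, and $f$ lies on the main component.

By Artin approximation \cite[Corollary 2.6]{Art69}, pointed schemes of finite type over a field or an excellent Dedekind domain share an \'etale neighbourhood if their completed local rings are isomorphic over that base. We apply this to $Y\times\Af^s$ and an \'etale chart at $f$, working over $k$ if $\BB$ is a field and over the strict henselisation of $\ZZ_{(p)}$ if $\BB=\ZZ$, where $p$ is the characteristic of $k$. Both rings are filtered unions of \'etale $\BB$-algebras, so the neighbourhood spreads out. Hence $(Y,y)$ occurs at $f$.

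For the last assertion, use embedded tails and attach them one at a time. The general direction $w_a$ is not tangent to $C_0$. Let $x=f_0(q_a)$, and let $\ell$ be the line through $x$ in this direction. The stabiliser of $(x,\ell)$ in $\mathrm{PGL}_{r+1}$ acts transitively on $\ell\setminus\{x\}$ and on $\PP^r\setminus\ell$. The curve built so far has codimension at least two. It meets $\ell$ in a finite set, as its components have positive genus. So a general translate of the tail meets it only at $x$, where the two form a node.
\end{proof}

\begin{corollary}[Theorem \ref{thm:A}]\label{cor:A}
For $r\geq2$, every admissible $(Y,y)$ occurs on $\Mmain_{g,n}(\PP^r,d)$ in large genus.
\end{corollary}
\begin{proof}
For $n=0$, combine Proposition \ref{prop:seed} and Theorem \ref{thm:main}. In general, mark $n$ distinct smooth points of the domain of $f$. Near the resulting point the forgetful morphism is smooth and does not change the domain. So the main component there is the preimage of the unpointed one.
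\end{proof}

\begin{corollary}[Theorem \ref{thm:B}]\label{cor:B}
For every admissible $(Y,y)$ there is an $r$ such that $(Y,y)$ occurs on $\mathrm{Hilb}^{\mathrm{main}}_{g,d}(\PP^r)$ for all large $g$ and all $d>2g-2$.
\end{corollary}
\begin{proof}
By \cite[Main Theorem 1.1, M1a]{Vak06}, every pointed scheme of finite type over $\ZZ$ has a smooth neighbourhood in common with the Hilbert scheme of some projective space, at a point representing a smooth connected curve. Apply this to $(Z,z_0)$, spreading out if $\BB=\QQ$. We obtain $C_0\subset\PP^r_k$ whose deformation ring is stably isomorphic to $\Ohat_{Z,z_0}$. Since $Z$ is not smooth, $C_0$ has genus at least two and $r\geq3$. Embedded connected nodal curves form an open substack of both the Hilbert scheme and the space of stable maps. So Theorem \ref{thm:main}, applied to the seed $C_0\hookrightarrow\PP^r$, gives the claim.
\end{proof}

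\begin{remark}
Near $f$, all node parameters generate the same invertible ideal on the main component. A blow-up of the stack of curves along an ideal locally generated by monomials in the $\xi_e$ therefore leaves the main component unchanged near $f$. In genus one, blow-ups of this kind remove all the singularities.
\end{remark}

\subsection{Positive and mixed characteristic}\label{subsec:arith}

\begin{proof}[Proof of Corollary \ref{cor:C}]
(1) Let $p$ be the residue characteristic of $\mathcal{V}$, and let $m$ exceed the valuation of $p$. Apply Theorem \ref{thm:A} to $Y=\Spec\ZZ[z]/(z^m-p)$ at the point $(z,p)$, and let $f$ be the resulting map. Suppose that a smooth $\mathcal{V}$-stack maps onto the main component. Choose a geometric point of it above $f$, with values in an algebraically closed field $k'$.

There is a complete discrete valuation ring $\mathcal{V}'\supset\mathcal{V}$ with the same uniformiser and with residue field $k'$. By smoothness the geometric point extends to a $\mathcal{V}'$-point. Its image in the main component lifts to the common \'etale neighbourhood, since $\mathcal{V}'$ is strictly henselian. This gives a $\mathcal{V}'$-point of $Y$. But $p$ has no $m$-th root in $\mathcal{V}'$. The last assertion follows because desingularisations are surjective.

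(2) Apply Theorem \ref{thm:A} over $\FF_p$, and pull the desingularisation back to the common \'etale neighbourhood.
\end{proof}

\section{Motives}

In this section we pass from singularities to global cohomology. We use a cone over a variety without rational curves, so that every desingularisation dominates the blow-up of the vertex. We add a second component to the cone to prevent monodromy along the singular stratum.

\subsection{A rigidified cone}
Let $X$ be a smooth connected projective variety over $\Qbar$.

\begin{lemma}\label{lem:V}
There are a smooth connected variety $V\subset\PP^N$, non-degenerate and projectively normal, a surjection $\pi\colon V\to X$, and a point $v\in V$, such that
\begin{enumerate}
\item $\dim V=\dim X+1$ and $V$ contains no rational curve;
\item no non-trivial projective automorphism of $V$ fixes $v$.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose finite morphisms to $\PP^{\dim X}$ from $X$ and from an abelian variety of the same dimension. After composing one of them with a general projective transformation, their fibre product is smooth by Kleiman's transversality theorem \cite{Kle74}. A connected component of it is finite and surjective over both factors. Let $V$ be the product of this component with an elliptic curve, embedded by a high power of an ample line bundle. It is finite over an abelian variety, so it has no rational curve.

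The projective automorphisms of $V$ form a linear algebraic group that acts faithfully. It contains neither $\mathbb{G}_a$ nor $\mathbb{G}_m$, whose orbits would give rational curves. It is therefore finite, and a general $v$ has trivial stabiliser.
\end{proof}

Put $m=\dim V$. In $\PP^{N+m}$, let $\Pi$ be a linear space of dimension $m$ that meets $\PP^N$ only in $v$. Let $Y$ be the reduced affine cone over $V\cup\Pi$, and let $y$ be its vertex. The pair has a model over a number field, which is admissible for $\BB=\QQ$. We record two properties.
\begin{enumerate}
\item[(a)] The vertex is the only point of embedding dimension $N+m+1$. Elsewhere the embedding dimension is at most $2m+1$, and $N>m$.
\item[(b)] A linear automorphism of $Y$ induces the identity on $V$. Indeed it preserves the non-isomorphic components $V$ and $\Pi$, so it fixes $v$.
\end{enumerate}

\subsection{The correspondences}
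We work over $\Qbar$ or $\mathbb{C}$, with the intersection theory of Deligne--Mumford stacks from \cite{Vis89}.

\begin{theorem}[Theorem \ref{thm:D}]\label{thm:motive}
In large genus, the following holds for every desingularisation $\Mtil\to\Mmain_{g,n}(\PP^r,d)$. There are correspondences $\alpha$ from $X$ to $\Mtil$ and $\beta$ from $\Mtil$ to $X$, with $\alpha$ raising codimension by one, such that $\beta\circ\alpha$ is rationally equivalent to the diagonal of $X$.
\end{theorem}
\begin{proof}
By Theorem \ref{thm:A}, there is an open substack $M$ of the main component that is \'etale locally isomorphic to $Y\times\Af^s$ and contains a point corresponding to the vertex. Let $\Sigma\subset M$ be the reduced locus of maximal embedding dimension. By (a), it corresponds to $\{y\}\times\Af^s$ in every chart.

Let $M'$ be obtained by normalising $M$ and then blowing up the reduced singular locus. In charts, $M'$ is
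\[\big(\mathrm{Tot}\,\OO_V(-1)\sqcup\Af^{m+1}\big)\times\Af^s,\]
so it is smooth. Its exceptional divisor $D$ is the part with fibre $V$ of the projectivised normal cone of $\Sigma$ in $M$. Two local trivialisations of this normal cone differ, at each geometric point of $\Sigma$, by a linear automorphism of $Y$. By (b), the local projections $D\to V$ agree, so $D\cong V\times\Sigma$. Choose a point of $\Sigma$, and let $\iota\colon V\to D\subset M'$ be the fibre over it. Then $\iota^*\OO(D)=\OO_V(-1)$.

Let $\Mtil^\circ\subset\Mtil$ be the preimage of $M$. Being smooth, it maps to the normalisation of $M$. A rational map from a smooth variety to a projective variety without rational curves is everywhere defined \cite[Corollary 1.5]{KM98}. So, in charts, a dominant morphism from a smooth variety to the cone over $V$ lifts uniquely to $\mathrm{Tot}\,\OO_V(-1)$. The lifts glue to a proper birational morphism
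\[\rho\colon\Mtil^\circ\to M'.\]

Regard $D$ as a cycle on $V\times M'$ by means of its projection to $V$. Pull it back along $\mathrm{id}\times\rho$, and extend the result to a cycle $\Gamma$ on $V\times\Mtil$. Next take the refined pullback of the graph of $\iota$, a cycle on $M'\times V$, along $\rho\times\mathrm{id}$. It is supported on the proper substack $\rho^{-1}(\iota(V))\times V$, so it defines a cycle $\Gamma'$ on $\Mtil\times V$.

Because $\Gamma'$ is supported over $\Mtil^\circ$, the composite $\Gamma'\circ\Gamma$ can be computed there. By the projection formula for $\rho$, it can then be computed on $M'$. The self-intersection formula for the divisor $D$ gives
\[\Gamma'\circ\Gamma=(\mathrm{id}\times\iota)^*[D]=-c_1(\OO_V(1))\cap[\Delta_V].\]
Since $\dim V=\dim X+1$, we have $\pi_*c_1(\OO_V(1))=\kappa[X]$ for some $\kappa>0$. By the projection formula for $\pi$, the correspondences
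\[\alpha=\Gamma\circ\pi^*,\qquad \beta=-\kappa^{-1}\,\pi_*\circ\Gamma'\]
satisfy $\beta\circ\alpha=[\Delta_X]$.
\end{proof}

\subsection{Hodge and Tate conjectures}\label{subsec:HT}
Over $\Qbar$, we take the Tate conjecture to be the statement that the classes in $H^{2j}(-,\QQ_\ell(j))$ fixed by an open subgroup of the Galois group of a field of definition are spanned by algebraic cycles.

\begin{proof}[Proof of Corollary \ref{cor:E}]
Assume (1), and let $X$ be given; we may take it to be connected. Choose a desingularisation $\Mtil$ as in (1) whose genus is large enough for Theorem \ref{thm:motive}. If $\gamma$ is a Hodge or Tate class on $X$, then so is $\alpha(\gamma)$ on $\Mtil$. Hence $\alpha(\gamma)$ is algebraic, and so is $\gamma=\beta(\alpha(\gamma))$.

Conversely, desingularisations exist over $\Qbar$ by functorial resolution of singularities. Each receives a generically finite surjection from a smooth projective variety. Pulling a class back and pushing it forward shows that (2) implies (1).
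\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:F}]
Apply Theorem \ref{thm:motive} to a curve $X$ of genus at least $b/2$. Then $H^1(X)(-1)$ is a summand of $H^3(\Mtil)$.
\end{proof}

\end{document}
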